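\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\renewcommand{\P}{\mathrm{P}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\1}{{\bf 1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\T}{\mathscr{T}}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\sc The stochastic wave equation on the circle with singular drift: Regularity along characteristics and hitting of zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a stochastic wave equation on the circle, driven by multiplicative space-time white noise and repelled from zero by the drift $\lambda u^{-\alpha}$. Lin and Mueller showed that the solution can hit zero if $\alpha<1$ and cannot if $\alpha>3$. We close the gap: zero is hit with positive probability if and only if $\alpha\le 3$. In the critical case $\alpha=3$ this holds for every $\lambda>0$, in contrast with the heat equation. For smooth initial data, it can then happen only after a deterministic waiting time of order $\sqrt\lambda$.
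\end{abstract}

\noindent{\it AMS subject classifications:} Primary: 60H15; Secondary: 60G17, 60J45, 35L05.

\section{Introduction and main results}

Let $S=\R/J\Z$ be a circle of length $J>0$, and let $W$ be a white noise on $\R_+\times S$. This paper is about the positivity of the solution of
\begin{equation}\label{eq}
\frac{\partial^2u}{\partial t^2}=\frac{\partial^2u}{\partial x^2}+f(u)+g(u)\dot W,
\qquad u(0,\cdot)=u_0,\quad \frac{\partial u}{\partial t}(0,\cdot)=u_1,
\end{equation}
when the drift $f$ is infinite at the origin and pushes $u$ away from it. The model case is $f(z)=\lambda z^{-\alpha}$ with $\lambda,\alpha>0$. The following hypotheses are in force throughout.
\begin{itemize}
\item[(H1)] The functions $f:(0,\infty)\to[0,\infty)$ and $g:(0,\infty)\to[c_g,C_g]$ are locally Lipschitz, $f$ is bounded on $[1,\infty)$, and $0<c_g\le C_g<\infty$.
\item[(H2)] The function $u_0$ is strictly positive and H\"older continuous of order $\frac12$, and $u_1$ is bounded and measurable.
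\end{itemize}
We measure the roughness of $u_0$ at small scales by
\[
L:=\lim_{\delta\downarrow0}\ \sup_{0<|x-y|\le\delta}\frac{|u_0(x)-u_0(y)|}{|x-y|^{1/2}}.
\]
Thus $L=0$ as soon as $u_0$ is H\"older continuous of some order larger than $\frac12$.

Extend all functions and the noise periodically to $x\in\R$, and let $\Gamma(t,x)=\{(s,y):s\ge0,\ |y-x|\le t-s\}$ be the backward light cone. Equation \eqref{eq} is understood in the mild form
\begin{equation}\label{mild}
u(t,x)=w(t,x)+\frac12\int_{\Gamma(t,x)}f(u)\,ds\,dy+\frac12\int_{\Gamma(t,x)}g(u)\,W(ds,dy),
\end{equation}
where $w$ is the free wave with data $(u_0,u_1)$. The theory for Lipschitz coefficients \cite{CN,Walsh} and a truncation give a unique continuous solution up to the time
\[
\tau:=\lim_{n\to\infty}\tau_n,\qquad \tau_n:=\inf\Big\{t\ge0:\min_{x\in S}u(t,x)\le 1/n\Big\}.
\]
We say that $u$ hits zero if $\tau<\infty$.

For the heat equation with drift $\lambda u^{-\alpha}$, the critical exponent is known. Mueller \cite{Mueller} showed that the solution stays positive if $\alpha>3$, and Mueller and Pardoux \cite{MP} showed that it can hit zero if $\alpha<3$. Dalang, Mueller and Zambotti \cite{DMZ} proved that, for $\alpha=3$ and additive noise, a large enough $\lambda$ keeps it positive forever.

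The question for the wave equation was raised by Lin and Mueller \cite{LM}, whose paper is the closest to this one. They proved that $\P\{\tau<\infty\}>0$ if $\alpha<1$, and that $\P\{\tau<\infty\}=0$ if $\alpha>3$. They left the range $1\le\alpha\le3$ open, and to our knowledge it has remained so. Equation \eqref{eq} has neither the comparison principle nor the invariant measure that are used in the parabolic case. The general bounds on hitting probabilities for nonlinear equations, such as those of \cite{DN,DS} for waves and of \cite{DNP} for the heat equation, require regular coefficients.

Our purpose is to settle the whole range. Our increment estimates resemble those that Nualart and Viens \cite{NV}, building on \cite{DKN}, applied to the fractional heat equation on the circle. There, hitting is decided by matching upper and lower bounds for the increments in each of the two parameter directions. These bounds come from isolating a leading part of the stochastic convolution and showing that it absorbs the other terms. We do the same in the two characteristic directions of \eqref{eq}.

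It is essential here to follow how the bounds depend on time. The $n$th Fourier mode of the linear heat equation has variance of order $n^{-2}$, whereas for the wave equation the order is $tn^{-2}$. Increments at distance $\delta$ therefore have size $\sqrt{t\delta}$. On a square of side $\delta$ where $u$ has this size, the drift contributes about $\lambda\delta^2(t\delta)^{-\alpha/2}$. The ratio of the second quantity to the first is
\[
\lambda\,t^{-(1+\alpha)/2}\,\delta^{(3-\alpha)/2}.
\]
This suggests that $3$ is the critical exponent, and that at this exponent the noise wins once $t^2$ is large compared with $\lambda$. Our main result confirms both predictions.

\begin{thm}\label{t1}
Assume \textnormal{(H1)} and \textnormal{(H2)}, and set
\[
\lambda_-:=\liminf_{z\downarrow0}z^3f(z),\qquad \lambda_+:=\limsup_{z\downarrow0}z^3f(z).
\]
There is a universal constant $C\ge1$ such that the following hold for all $T>0$.
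\begin{itemize}
\item[\textnormal{(a)}] If $\lambda_->C\,(C_g^2T+L^2)^2$, then $\P\{\tau\le T\}=0$.
\item[\textnormal{(b)}] If $c_g^2T>C\,(\sqrt{\lambda_+}+L^2)$, then $\P\{\tau\le T\}>0$.
\end{itemize}
\end{thm}

\begin{rem}
\begin{itemize}
\item[(a)] The constant does not depend on $J$. In particular, the light cones may wind around the circle any number of times.
\item[(b)] We do not find the optimal constants, and we do not decide when $\P\{\tau<\infty\}$ equals one.
\end{itemize}
\end{rem}

For power drifts we obtain the answer to the question of \cite{LM}.

\begin{cor}\label{c1}
Let $f(z)=\lambda z^{-\alpha}$ with $\lambda,\alpha>0$, and put $t_*:=\inf\{T>0:\P\{\tau\le T\}>0\}$.
\begin{itemize}
\item[\textnormal{(a)}] $\P\{\tau<\infty\}>0$ if and only if $\alpha\le3$.
\item[\textnormal{(b)}] If $\alpha<3$ and $L=0$, then $t_*=0$.
\item[\textnormal{(c)}] If $\alpha=3$ and $L=0$, then
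\[
\frac{\sqrt\lambda}{C\,C_g^2}\le t_*\le\frac{C\sqrt\lambda}{c_g^2}.
\]
\end{itemize}
\end{cor}

Three examples show the scope of these statements.
\begin{itemize}
\item Take $g\equiv1$ and $f(z)=\lambda z^{-3}$. No value of $\lambda$ keeps the solution positive forever with probability one. This is the opposite of what \cite{DMZ} found for the heat equation.
\item Take $f(z)=z^{-3}\log^\beta(e+1/z)$ with $\beta\in\R$. Zero is hit with positive probability if and only if $\beta\le0$. The case $\beta>0$ is not covered by the condition $\alpha>3$ of \cite{LM}.
\item Take $f(z)=\lambda z^{-3}$ and constant initial data, on the real line instead of the circle. The lifetime of the solution is then almost surely equal to a constant, which is positive and finite (Remark \ref{line}).
\end{itemize}

As in \cite{NV}, the upper bound on the increments leads to the negative statement through a covering argument. The positive statement in \cite{NV} rests on a bound for the bivariate density, and we have no such bound near the singularity of $f$. We use a pathwise argument instead. Near a given point, $u$ is a sum of two time-changed Brownian motions, one in each characteristic coordinate, plus a remainder and the drift. Each Brownian motion has a thick Cantor set of levels that it reaches quickly at every scale. Two such sets can be matched so as to produce a zero of $u$, and the matching survives a small critical drift.

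Several ingredients are borrowed. The monotonicity of the drift along light cones and the use of a change of measure come from \cite{LM}. The local additive approximation is familiar from the Brownian sheet \cite{DW}. The construction of thick subtrees is that of Chayes, Chayes and Durrett \cite{CCD}, and the matching is a version of Newhouse's gap lemma \cite{Newhouse}.

Section 2 contains the estimates on the increments of the stochastic convolution. In Section 3 we build the Cantor sets and give a deterministic criterion for the existence of a zero. Theorem \ref{t1} and Corollary \ref{c1} are proved in Section 4. The Appendix deals with the effect of the noise in a thin strip. The constants $C_1,C_2,K,M$ are universal.

\section{Regularity of the stochastic convolution}

\subsection{Characteristic coordinates}

Put $a=t+x$ and $b=t-x$, so that $dt\,dx=\frac12\,da\,db$. We write points as $p=(a,b)$ and order them coordinatewise. Then $\Gamma(p)$ is the set of points $q\le p$ with nonnegative time. For $p=(a,b)$, let $Q_\delta(p)=[a-\delta,a]\times[b-\delta,b]$.

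By d'Alembert's formula, $w=w_1(a)+w_2(b)$. For every $L_1>L$,
\begin{equation}\label{w}
|w_i(a)-w_i(a')|\le\tfrac12L_1|a-a'|^{1/2}\qquad\text{when $|a-a'|$ is small enough.}
\end{equation}
This remains true if a Lipschitz function is added to $w_i$.

For a bounded predictable field $\phi$ on $\R_+\times S$, set
\[
N_\phi(p):=\frac12\int_{\Gamma(p)}\phi\,W(ds,dy),
\]
which is zero if $a+b\le0$. As in \eqref{mild}, this is the integral over $\R_+\times S$ of $\phi$ times the periodization of $\frac12\1_{\Gamma(p)}$. If $|\phi|\le\sigma$, the inequality of Burkholder and the theorem of Kolmogorov give a continuous version, with
\begin{equation}\label{holder}
\E\,\|N_\phi\|_{C^{1/4}([0,T]\times S)}\le c(\sigma,T,J).
\end{equation}
We use without comment that $N_\phi=N_{\phi'}$ a.s.\ on any event where $\phi\equiv\phi'$.

For an interval $I$, let $\Sigma(I):=\{(s,y):s\ge0,\ s+y\in I\}$. An increment of $N_\phi$ in the variable $a$ is an integral over part of such a strip. If $|I|\le J$, the strip projects injectively on $\R_+\times S$, up to a null set. Consequently, if $c_g\le\phi\le C_g$, $t=(a+b)/2\ge0$ and $0\le\delta\le J$, then
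\[
\frac{c_g^2}{4}\Big(t\delta+\frac{\delta^2}4\Big)\le\E\big[(N_\phi(a+\delta,b)-N_\phi(a,b))^2\big]\le\frac{C_g^2}{4}\Big(t\delta+\frac{\delta^2}4\Big).
\]
We shall need pathwise forms of both inequalities. The upper one is treated in this section, and the lower one in Lemmas \ref{tree} and \ref{freeze}.

\subsection{Oscillations on disjoint strips}

For an interval $I$, define
\[
O_\phi(I):=\sup_{a,a'\in I}\ \sup_{b\in\R}|N_\phi(a,b)-N_\phi(a',b)|.
\]
Define $O'_\phi(I)$ in the same way with the two coordinates exchanged. By the symmetry $x\mapsto-x$, every statement about $O_\phi$ also holds for $O_\phi'$. The next lemma says that oscillations on disjoint strips obey the bounds that independence would give, even though $\phi$ is random.

\begin{lem}\label{osc}
Suppose that $|\phi|\le\sigma$ and that $\phi$ vanishes outside a deterministic time interval $[t',t'+\theta]$. Let $I_1,\dots,I_n$ be non-overlapping compact intervals, all contained in one interval of length at most $J\wedge\theta$. Then
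\[
\E\exp\bigg(\sum_{j=1}^n\frac{O_\phi(I_j)}{\sigma\sqrt{\theta|I_j|}}\bigg)\le C_1^n.
\]
\end{lem}

\begin{proof}
Let $c_j$ be the left endpoint of $I_j$. For $z=(z_1,z_2)\in[0,1]^2$, set
\[
\xi_j(z):=\frac{N_\phi(c_j+z_1|I_j|,b)-N_\phi(c_j,b)}{\sigma\sqrt{\theta|I_j|}},\qquad b:=2t'-c_j-\theta+3\theta z_2 .
\]
These values of $b$ cover the part of $\Sigma(I_j)$ with times in $[t',t'+\theta]$. Hence $O_\phi(I_j)\le2\sigma\sqrt{\theta|I_j|}\,\sup|\xi_j|$. Note also that $\xi_j(0)=0$.

The difference $\xi_j(z)-\xi_j(z')$ is a stochastic integral over a subset of $\Sigma(I_j)$ of area at most $\theta|I_j|(|z_1-z_1'|+\frac32|z_2-z_2'|)$. Its integrand is bounded by $\frac12(\theta|I_j|)^{-1/2}$, so its quadratic variation is at most $|z-z'|_\infty$. For different $j$ these martingales are orthogonal, because the projected strips are essentially disjoint. Thus, if $|z^j-\bar z^j|_\infty\le2^{-k}$ for all $j$, and $\mu>0$,
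\begin{equation}\label{expm}
\E\exp\Big(\mu\sum_{j=1}^n2^{k/2}\big(\xi_j(z^j)-\xi_j(\bar z^j)\big)\Big)\le e^{n\mu^2/2}.
\end{equation}

For $k\ge0$, let $Y_{j,k}$ be the maximum of $2^{k/2}(\xi_j(z)-\xi_j(\bar z))$ over all ordered pairs in $2^{-k}\Z^2\cap[0,1]^2$ with $|z-\bar z|_\infty\le2^{-k}$. There are at most $36\cdot4^k$ pairs, so \eqref{expm} yields
\[
\E\exp\Big(\mu\sum_jY_{j,k}\Big)\le\big(36\cdot4^ke^{\mu^2/2}\big)^n .
\]
By chaining, $\sup|\xi_j|\le\sum_k2^{-k/2}Y_{j,k}$. Take $\mu:=2\sum_k2^{-k/2}$, so that the weights $\pi_k:=2^{1-k/2}/\mu$ add up to one. H\"older's inequality gives
\[
\E\exp\Big(2\sum_j\sup|\xi_j|\Big)\le\prod_{k\ge0}\big(36\cdot4^ke^{\mu^2/2}\big)^{n\pi_k}=:C_1^n. \qedhere
\]
\end{proof}

\subsection{Regularity at every point}

The uniform modulus of continuity of $N_\phi$ contains a logarithm, which is too much to lose when $\alpha=3$. However, no point needs the logarithm at all small scales. For Brownian motion, a sharp one-sided statement of this kind is due to Davis \cite{Davis}.

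\begin{prop}\label{every}
Suppose that $|\phi|\le\sigma$ and that $\phi$ vanishes after time $T$. Then, almost surely,
\[
\liminf_{\delta\downarrow0}\ \delta^{-1/2}\osc_{Q_\delta(p)}N_\phi\le C_2\,\sigma\sqrt T\qquad\text{for all }p\in\R^2.
\]
\end{prop}

\begin{proof}
Fix $m\ge1$ and take $n$ large. For $a\in4^{-n}\Z\cap[-m-1,m+1]$, let
\[
I_i:=[a-2^{-i},a-2^{-i-1}]\quad(n\le i<2n),\qquad I_{2n}:=[a-4^{-n},a],
\]
and let $\zeta_i:=O_\phi(I_i)/(\sigma\sqrt{T|I_i|})$. Choose a universal $c$ with $4C_1e^{-c}<1$. By Lemma \ref{osc},
\[
\P\Big\{\sum_i\zeta_i>cn\Big\}\le C_1^{n+1}e^{-cn}.
\]
There are $O(4^n)$ grid points. By the Borel--Cantelli lemma, almost surely $\sum_i\zeta_i\le cn$ at all of them, for all large $n$.

Given $a^*\in[-m,m]$, take the grid point $a$ with $a-4^{-n}<a^*\le a$. For $n\le j<2n$, the interval $[a^*-2^{-j-1},a^*]$ is contained in $I_j\cup\dots\cup I_{2n}$. Therefore
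\[
\sum_{j=n}^{2n-1}2^{j/2}O_\phi([a^*-2^{-j-1},a^*])\le\sigma\sqrt T\sum_{j=n}^{2n-1}\sum_{i=j}^{2n}2^{-(i-j)/2}\zeta_i\le4cn\,\sigma\sqrt T.
\]
The same bound holds for $O'_\phi$. Moreover,
\[
\osc_{Q_\delta(a^*,b^*)}N_\phi\le O_\phi([a^*-\delta,a^*])+O'_\phi([b^*-\delta,b^*]).
\]
Hence, for each $p\in[-m,m]^2$ and each large $n$, one of the $n$ values $\delta=2^{-j-1}$ satisfies $\osc_{Q_\delta(p)}N_\phi\le8\sqrt2\,c\,\sigma\sqrt{T\delta}$.
\end{proof}

\section{First passage trees}

Let $M$ be a large integer, to be fixed in Lemma \ref{tree}. A \emph{tree} is a set of finite words on the alphabet $\{0,\dots,M-1\}$ that contains the empty word $\varnothing$ and all prefixes of its elements. The children of a word are its $M$ extensions by one letter. A tree is \emph{$k$-thick} if each of its words has at most $k$ children outside the tree.

Fix $\ell>0$ and write $\ell_n:=\ell M^{-n}$. Let $X$ be a continuous function that starts from $0$ at time $a_0$ and reaches $-\ell$. For $z\in[0,\ell]$, let $a(z)$ be its first passage time at $-z$. To the word $\nu=(i_1,\dots,i_n)$ we attach the level $z_\nu:=\sum_ki_k\ell_k$ and the \emph{window}
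\[
I_\nu:=[a(z_\nu),\,a(z_\nu+\ell_n)].
\]
The windows of the children of $\nu$ tile $I_\nu$ from left to right. We shall use repeatedly that $X(a)\ge-z$ for $a\le a(z)$.

\subsection{The Brownian case}

\begin{lem}\label{tree}
There are universal constants $K\ge1$ and $M\ge100$ with the following property. If $X$ is a standard Brownian motion and $\ell>0$, then with probability at least $0.98$ there is an $(M/20)$-thick tree whose words all satisfy
\begin{equation}\label{good}
K^{-1}\ell_{|\nu|}^2\le|I_\nu|\le K\ell_{|\nu|}^2 .
\end{equation}
\end{lem}

\begin{proof}
By scaling and the strong Markov property, the probability that \eqref{good} fails depends only on $K$. Choose $K$ so that it is at most $0.01$. Choose $M\ge100$ so that a binomial variable with parameters $(M,0.02)$ exceeds $M/20$ with probability at most $0.01$.

Say that a word is lost at stage $0$ if it violates \eqref{good}. Say that it is lost at stage $k+1$ if it violates \eqref{good}, or if more than $M/20$ of its children are lost at stage $k$. These events increase with $k$, and their probability $q_k$ does not depend on the word. They are independent for the $M$ children of a given word. Thus $q_k\le0.02$ implies $q_{k+1}\le0.01+0.01$.

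With probability at least $0.98$, the empty word is therefore never lost. In that case, the words none of whose prefixes is ever lost form the required tree.
\end{proof}

\subsection{Avoiding the large values of a remainder}

The remainder in our application is not independent of the Brownian part. For this reason, the exceptional event in the next lemma does not depend on the tree.

\begin{lem}\label{prune}
Let $K_1\ge1$ be an integer and let $\e'>0$. There is $\delta=\delta(K_1,\e')>0$ such that the following holds for all $a_0\in\R$ and $r>0$. Let $\mathscr O$ be a nonnegative random function of the compact subintervals of $[a_0,a_0+r]$, increasing under inclusion. Assume that
\begin{equation}\label{prod}
\E\exp\bigg(\sum_{j=1}^k\frac{\mathscr O(I_j)}{\delta\sqrt{|I_j|}}\bigg)\le C_1^k
\end{equation}
for every deterministic family of disjoint intervals $I_1,\dots,I_k$.

Then, on an event of probability at least $0.99$, every $(M/20)$-thick tree with windows in $[a_0,a_0+r]$ such that
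\begin{equation}\label{size}
K_1^{-1}rM^{-2|\nu|}\le|I_\nu|\le rM^{-2|\nu|}
\end{equation}
contains an $(M/10)$-thick tree on which $\mathscr O(I_\nu)\le\e'\sqrt r\,M^{-|\nu|}$.
\end{lem}

\begin{proof}
Divide $[a_0,a_0+r]$ into closed cells of length $m_n:=K_1^{-1}rM^{-2n}$. These grids are nested as $n$ increases. Let $\T$ be a tree as in the statement. For $\nu\in\T$ of length $n$, let $\hat I_\nu$ be the smallest union of cells of length $m_n$ that contains $I_\nu$. Then
\[
|\hat I_\nu|\le(K_1+2)m_n\le3rM^{-2n}.
\]
The interval attached to a child of $\nu$ lies in $\hat I_\nu$. Given $\hat I_\nu$, it has at most $A:=((K_1+2)M^2+1)^2$ possible values, and the same bound applies to $\hat I_\varnothing$.

Call $\nu$ \emph{spoiled} if $\mathscr O(\hat I_\nu)>\e'\sqrt rM^{-n}$. The \emph{discarded} words form the smallest subset of $\T$ that contains the spoiled words and every word with at least four discarded children. If $\varnothing$ is not discarded, the words of $\T$ with no discarded prefix form the required tree, since $M/20+3\le M/10$.

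Suppose that $\varnothing$ is discarded. This happens after finitely many applications of the rule. At an unspoiled discarded word of length $n$, take four children that were discarded earlier, and keep the first and the last. Two windows of length at least $m_{n+1}$ separate their windows, so their intervals $\hat I$ are disjoint. Starting from $\varnothing$, we obtain a finite binary tree, labelled by grid intervals, whose leaves are spoiled and have disjoint labels.

There are at most $4^kA^{2k}$ labelled binary trees of this kind with $k$ leaves. By \eqref{prod}, all the leaves of a given one are spoiled with probability at most $(C_1e^{-\e'/(\sqrt3\delta)})^k$. The probability that this occurs for some labelled tree is at most
\[
\sum_{k\ge1}\big(4A^2C_1e^{-\e'/(\sqrt3\delta)}\big)^k,
\]
which is less than $0.01$ for small $\delta$.
\end{proof}

\subsection{A deterministic criterion for a zero}

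From now on,
\[
\e:=\frac1{200M},\qquad\kappa_0:=10^{-7}M^{-4}.
\]

\begin{prop}\label{det}
Let $X$ and $Y$ be continuous functions that start from $0$ at $a_0$ and $b_0$, respectively, and reach $-\ell$. Denote their windows by $I_\nu$ and $I'_\nu$, and let $R:=I_\varnothing\times I'_\varnothing$. Let $u$ be a continuous function on $R$ of the form
\[
u(a,b)=X(a)+Y(b)+Z(a,b)+D(a,b),\qquad D(a,b)=\int_{a_0}^a\int_{b_0}^b\psi ,
\]
where $\psi\ge0$ is integrable and $\psi\le\kappa u^{-3}$ on $\{u>0\}$. Assume the following, for some $r>0$.
\begin{itemize}
\item[\textnormal{(i)}] There is an $(M/10)$-thick tree $\T$ such that, for all $\nu\in\T$, we have $|I_\nu|\le rM^{-2|\nu|}$ and
\[
|Z(a,b)-Z(a',b)|\le\e\ell_{|\nu|}\qquad(a,a'\in I_\nu,\ b\in I'_\varnothing).
\]
There is a tree $\T'$ with the same properties in the other coordinate.
\item[\textnormal{(ii)}] $0.45\,\ell\le u(a_0,b_0)\le1.55\,\ell$.
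\item[\textnormal{(iii)}] $\kappa r^2\le\kappa_0\ell^4$.
\end{itemize}
Then $u$ vanishes at some point of $R$.
\end{prop}

\begin{proof}
We construct words $\nu_n\in\T$ and $\nu'_n\in\T'$ of length $n$, each a child of the previous one. If $p_n=(a_n,b_n)$ denotes the lower corner of $I_{\nu_n}\times I'_{\nu'_n}$, we shall have
\begin{equation}\label{ind}
0.45\,\ell_n\le u(p_n)\le1.55\,\ell_n.
\end{equation}
The points $p_n$ increase, so they converge to a zero of $u$. For $n=0$, \eqref{ind} is hypothesis (ii). Suppose that the construction has been carried out up to rank $n$.

\vskip6pt\noindent\emph{Step 1: choice of the children.}
Let $s$ be the integer for which
\[
e_n:=u(p_n)-s\ell_{n+1}\in[\tfrac12\ell_{n+1},\tfrac32\ell_{n+1}).
\]
By \eqref{ind}, $0.45M-\frac32\le s\le1.55M$. The number of pairs of integers $i,j\in[M/10,9M/10]$ with $i+j=s$ is therefore at least $M/4-3$, which exceeds $M/5$. Each tree excludes at most $M/10$ of these pairs. So there is a pair for which $\nu_{n+1}:=\nu_ni\in\T$ and $\nu'_{n+1}:=\nu'_nj\in\T'$.

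Put $x_n:=X(a_n)-X(a_{n+1})=i\ell_{n+1}$ and $y_n:=Y(b_n)-Y(b_{n+1})=j\ell_{n+1}$. Then
\begin{equation}\label{xy}
u(p_n)=x_n+y_n+e_n,\qquad x_n,y_n\ge\ell_n/10.
\end{equation}
We shall prove that
\begin{equation}\label{close}
|u(p_{n+1})-e_n|\le\ell_{n+1}/50,
\end{equation}
which gives \eqref{ind} at rank $n+1$. As part of the induction, we may assume \eqref{xy} and \eqref{close} at all lower ranks. By (i), the oscillation of $Z$ on $I_{\nu_k}\times I'_{\nu'_k}$ is at most $2\e\ell_k=\ell_{k+1}/100$. Hence \eqref{close} will follow from
\begin{equation}\label{dD}
D(p_{n+1})-D(p_n)\le\ell_{n+1}/100.
\end{equation}

\vskip6pt\noindent\emph{Step 2: a lower bound for $u$.}
Let $0\le k\le n$, and let $q=(a,b)$ satisfy $p_k\le q\le p_{n+1}$. We claim that
\begin{equation}\label{low}
u(q)\ge\ell_{k+1}/20\qquad\text{if $a\le a_{k+1}$ or $b\le b_{k+1}$.}
\end{equation}
By symmetry, assume that $b\le b_{k+1}$. Since $a_{n+1}$ and $b_{k+1}$ are first passage times, $X(a)\ge X(a_{n+1})$ and $Y(b)\ge Y(b_{k+1})$. Since $\psi\ge0$, we also have $D(q)\ge D(p_k)$. Comparing $u(q)$ with $u(p_k)$ and using \eqref{xy}, we get
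\[
u(q)\ge e_k-\big[X(a_{k+1})-X(a_{n+1})\big]-\ell_{k+1}/100.
\]
If $k=n$, the bracket vanishes and \eqref{low} follows. If $k<n$, the bracket is at most $x_{k+1}+\ell_{k+2}$, because $a_{n+1}\in I_{\nu_{k+2}}$. In this case, \eqref{close} and \eqref{xy} give
\[
e_k\ge x_{k+1}+y_{k+1}+e_{k+1}-\ell_{k+1}/50.
\]
It follows that $u(q)\ge y_{k+1}-\ell_{k+2}-0.03\,\ell_{k+1}\ge0.06\,\ell_{k+1}$. This proves \eqref{low}.

\vskip6pt\noindent\emph{Step 3: an upper bound for the drift.}
The points of $R$ that lie below $p_{n+1}$ but not below $p_n$ are covered by the rectangles
\[
[a_n,a_{n+1}]\times[b_k,b_{k+1}]\quad\text{and}\quad[a_k,a_{k+1}]\times[b_n,b_{n+1}],\qquad0\le k\le n.
\]
Each has area at most $r^2M^{-2n-2k}$, and \eqref{low} holds on it. Therefore
\[
D(p_{n+1})-D(p_n)\le2\kappa\sum_{k=0}^nr^2M^{-2n-2k}\,\frac{8000\,M^{3k+3}}{\ell^3}
\le32000\,M^4\,\frac{\kappa r^2}{\ell^4}\,\ell_{n+1}.
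\]
Together with (iii), this proves \eqref{dD} and completes the induction.
\end{proof}

\section{Proof of Theorem \ref{t1} and Corollary \ref{c1}}

\begin{proof}[Proof of Theorem \ref{t1}\textnormal{(a)}]
Choose $\lambda$ with $C(C_g^2T+L^2)^2<\lambda<\lambda_-$, and $z_0>0$ such that $f(z)\ge\lambda z^{-3}$ on $(0,z_0]$. Let $\phi:=g(u)\1_{\{s<\tau\wedge T\}}$ and $V:=w+N_\phi$. Before time $\tau\wedge T$ we have $u=V+D$, where the drift term $D$ of \eqref{mild} is nondecreasing in both characteristic coordinates.

Work on the event $\{\tau\le T\}$. For large $n$, choose a point $p_n$ at time $\tau_n$, with $x\in[0,J]$, such that $u(p_n)=1/n$. Along a subsequence, $p_n$ converges to a point $p$ at time $\tau>0$. Fix a small $\delta>0$ and set
\[
\omega_n:=1/n+\osc_{Q_\delta(p_n)}V.
\]
By the continuity of $V$, we have $\omega_n\le z_0$ for large $n$. For $q\in Q_\delta(p_n)$,
\[
0<u(q)\le\omega_n-\big(D(p_n)-D(q)\big).
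\]
In particular $u\le\omega_n$ on $Q_\delta(p_n)$, so that $f(u)\ge\lambda\omega_n^{-3}$ there. Taking for $q$ the lower corner of this square, we find $\omega_n\ge\frac14\lambda\delta^2\omega_n^{-3}$. Letting $n\to\infty$ gives
\[
\osc_{Q_\delta(p)}V\ge(\lambda/4)^{1/4}\sqrt\delta\qquad\text{for all small }\delta.
\]
Outside a null set, \eqref{w} and Proposition \ref{every} now imply that $\lambda\le4(L+C_2C_g\sqrt T)^4$. This contradicts the choice of $\lambda$ if $C$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}\textnormal{(b)}]
Choose $t_0<T$, $\lambda>\lambda_+$ and $L_1>L$ such that $c_g^2t_0>C(\sqrt\lambda+L_1^2)$, and put $\Theta:=c_g^2t_0/4$. If the universal constant $C$ is large enough, then
\begin{equation}\label{theta}
\frac{\lambda K^2}{4\Theta^2}\le\kappa_0,\qquad\frac{KL_1^2}{\Theta}\le\e^2 .
\end{equation}
Let $\ell>0$ be a small parameter, and set
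\[
r:=K\ell^2/\Theta,\qquad\eta:=\ell/10,\qquad a_0=b_0:=t_0+2r,\qquad c_0:=\min u_0.
\]
We take $\ell$ so small that $\ell<c_0$, $6r<J\wedge t_0$, $t_0+3r<T$, and $f(z)\le\lambda z^{-3}$ on $(0,\eta)$. We assume that $\tau>T$ almost surely, and we derive a contradiction.

\vskip6pt\noindent\emph{Step 1: a change of measure.}
Let $h$ be a bounded predictable field. Then $k:=(h-f(u)\1_{\{u\ge\eta\}})/g(u)$ is bounded on $[0,T]\times S$. By Girsanov's theorem, there is a probability $\Q$, equivalent to $\P$, under which $W(ds,dy)-k\,ds\,dy$ is a white noise. For the rest of the proof, $N_\phi$ is defined with this noise. On $[0,T]$ we have $u=V+D$, where
\begin{equation}\label{VD}
V(p):=w(p)+\frac12\int_{\Gamma(p)}h\,ds\,dy+N_{g(u)}(p),\qquad
D(p):=\frac12\int_{\Gamma(p)}f(u)\1_{\{u<\eta\}}\,ds\,dy\ge0.
\end{equation}

We let $h$ be a constant $\gamma$ on $[0,t_0]$. Its later values will be determined by the past at time $t_0$, and they do not affect $\Q$ up to that time.

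By \eqref{holder}, there is a constant $c$ such that, for each $\phi$ bounded by $C_g$, the bound $|N_\phi|\le ct^{1/4}$ holds on $[0,t_0]\times S$ with probability at least $0.99$. Also $w\ge c_0-t\|u_1\|_\infty$. Hence we can fix $\gamma$ and $m$, independently of $\ell$, so that this bound implies
\[
c_0/2<w+\tfrac12\gamma t^2+N_\phi<m\qquad\text{on }[0,t_0]\times S.
\]
Let $\hat g(z):=g((z\vee\frac{c_0}2)\wedge m)$, which is Lipschitz, and let $v$ solve
\begin{equation}\label{v}
v=w+\tfrac12\gamma t^2+N_{\hat g(v)}\qquad\text{on }[0,t_0]\times S.
\end{equation}
The event $\Omega_1:=\{c_0/2<v<m\text{ on }[0,t_0]\times S\}$ has $\Q$-probability at least $0.99$. Since $\eta<c_0/2$, the field $u$ solves \eqref{v} until it leaves $(c_0/2,m)$. By pathwise uniqueness, $u=v$ on $[0,t_0]\times S$ on the event $\Omega_1$.

\vskip6pt\noindent\emph{Step 2: steering the solution towards zero.}
For $t\ge t_0$, let
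\[
\Phi:=w+\gamma t_0(t-t_0/2)+N_{\hat g(v)\1_{[0,t_0]}}.
\]
This is the free wave that continues $v$ after time $t_0$. It is known at time $t_0$, its law does not depend on $\ell$, and it has the form $\Phi_1(a)+\Phi_2(b)$ with $\Phi_1,\Phi_2$ continuous. Define
\[
\Delta:=\{(a,b):a\le a_0+r,\ b\le b_0+r,\ a+b\ge2t_0\},\qquad N^+:=N_{g(u)\1_{(t_0,t_0+3r]}}.
\]
The triangle $\Delta$ has a base of length $6r<J$, so it embeds in $\R_+\times S$.

Let $\Omega_2$ be the event on which the following three properties hold:
\begin{gather}
\osc_\Delta\Phi\le1\wedge\frac{c_0}4,\qquad\sup_\Delta|N^+|\le\frac\ell{100},\label{o2a}\\
\Phi_i(a)+\Lambda(a_0-a)\ge\Phi_i(a_0)-\frac\ell{100}\qquad(i=1,2,\ \ t_0-3r\le a\le a_0).\label{o2b}
\end{gather}
For small $\ell$, the first property has probability at least $0.99$, by continuity. So does the second, whatever the choice of $h$. Indeed, $\sup_\Delta|N^+|$ is at most the oscillation of $N^+$ in $a$ over $[t_0-3r,t_0+3r]$. By Lemma \ref{osc} with $\theta=6r$, this oscillation is of order $C_gr=O(\ell^2)$. Once $\ell$ is fixed, we choose the constant $\Lambda$ so large that \eqref{o2b} has probability at least $0.99$.

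Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ near $(-\infty,t_0]$ and to $1$ on $[t_0+r,\infty)$. Put
\[
\Psi(a,b):=\tfrac54\ell-\big[(\Phi(a_0,b_0)\vee0)\wedge(m+1)\big]+\Lambda(a_0-a)_++\Lambda(b_0-b)_+ .
\]
This is a Lipschitz free wave, so $(\partial_t^2-\partial_x^2)(\chi(t)\Psi)=\chi''\Psi+2\chi'\partial_t\Psi$ is bounded on $\Delta$. After time $t_0$, let $h$ be equal to this function on the projection of $\Delta$, and to zero elsewhere. By d'Alembert's formula, on $\Omega_1\cap\Omega_2$,
\begin{equation}\label{V}
V=\Phi+\chi\Psi+N^+\quad\text{on }\Delta,\qquad(\Phi+\Psi)(a_0,b_0)=\tfrac54\ell,\qquad\min_\Delta\Phi\ge\frac{c_0}4 .
\end{equation}
On the square $[a_0,a_0+r]\times[b_0,b_0+r]$, we have $\chi=1$ and $\Psi$ is constant.

\vskip6pt\noindent\emph{Step 3: the leading part of the increments.}
Let $\tilde v$ solve \eqref{v} with the noise removed from the strip $\Sigma([a_0,a_0+r])$, and set
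\[
X(a):=\frac12\int_{\Sigma([a_0,a])\cap\{s\le t_0\}}\hat g(\tilde v)\,\big(W(ds,dy)-k\,ds\,dy\big),\qquad a_0\le a\le a_0+r.
\]
By Lemma \ref{freeze}(b), $X$ is a standard Brownian motion run with a clock whose speed lies between $\Theta$ and $\Theta C_g^2/c_g^2$. Apply Lemma \ref{tree} to this Brownian motion, and recall that $\Theta r=K\ell^2$. With probability at least $0.98$, the function $X$ reaches $-\ell$ in $[a_0,a_0+r]$ and has an $(M/20)$-thick tree that satisfies \eqref{size}, with $K_1:=\lceil K^2C_g^2/c_g^2\rceil$.

We define $Y(b)$ in the same way, using a strip in the other direction. No independence between $X$ and $Y$ is needed.

\vskip6pt\noindent\emph{Step 4: the remainder.}
Take $\e':=\frac12\e\sqrt{\Theta/K}$, let $\delta=\delta(K_1,\e')$ be given by Lemma \ref{prune}, and put $\sigma:=\delta/(2\sqrt{t_0})$. None of these constants depends on $\ell$.

Let $\phi_1$ be the field $(\hat g(v)-\hat g(\tilde v))\1_{[0,t_0]}$, truncated to $[-\sigma,\sigma]$. By Lemma \ref{freeze}(a), the truncation has no effect with probability at least $0.99$, provided that $\ell$ is small. Let $\phi_2:=g(u)\1_{(t_0,t_0+3r]}$ and $\mathscr O:=O_{\phi_1}+O_{\phi_2}$. For small $\ell$ we have $2C_g\sqrt{6r}\le\delta$. Lemma \ref{osc} and the Cauchy--Schwarz inequality then show that $\mathscr O$ satisfies \eqref{prod}.

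Let $\Omega_3$ be the event on which the tree of Step 3 exists, the truncation has no effect, and the conclusion of Lemma \ref{prune} holds, in both coordinates. Then $\Q(\Omega_3)\ge0.92$. The event $\Omega_0:=\Omega_1\cap\Omega_2\cap\Omega_3$ therefore has probability at least $0.88$. From now on we work on $\Omega_0$.

Let $R:=I_\varnothing\times I'_\varnothing$ and $Z:=V-X-Y$ on $R$. By \eqref{V}, the increments of $Z$ in the variable $a$ are those of
\[
w_1(a)+\tfrac12\gamma t_0a+N_{\phi_1}+N_{\phi_2}.
\]
Let $\nu$ be a word of length $n$ in the $(M/10)$-thick tree given by Lemma \ref{prune}. For small $\ell$, by \eqref{w} and \eqref{theta}, the first two terms together oscillate on $I_\nu$ by at most
\[
\tfrac12L_1\sqrt r\,M^{-n}\le\tfrac12\e\ell_n.
\]
The last two oscillate by at most $\mathscr O(I_\nu)\le\e'\sqrt rM^{-n}=\frac12\e\ell_n$. The same holds in the other coordinate. This is hypothesis (i) of Proposition \ref{det}.

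Leaving out $N_{\phi_2}$, the same estimate with $\nu=\varnothing$ gives
\begin{equation}\label{edge}
\Phi_1(a)-\Phi_1(a_0)\ge X(a)-\e\ell\ge-1.01\,\ell\qquad(a\in I_\varnothing),
\end{equation}
and similarly for $\Phi_2$ on $I'_\varnothing$.

\vskip6pt\noindent\emph{Step 5: conclusion.}
Let $p^+$ be the upper corner of $R$. We claim that $u>\eta$ on $\Gamma(p^+)\setminus R$. Up to time $t_0$, this holds because $u=v>c_0/2$. Any other point of this set belongs to $\Delta$ and satisfies $a<a_0$ or $b<b_0$. At such a point, \eqref{o2b}, \eqref{V} and \eqref{edge} give
\[
\Phi+\Psi\ge1.25\,\ell-0.01\,\ell-1.01\,\ell=0.23\,\ell.
\]
We also have $\Phi\ge c_0/4\ge0.23\,\ell$ there. Using $D\ge0$ and \eqref{o2a}, we conclude that
\[
u\ge V=(1-\chi)\Phi+\chi(\Phi+\Psi)+N^+\ge0.22\,\ell>\eta,
\]
as claimed.

For $(a,b)\in R$, only points of $R$ therefore contribute to the drift term in \eqref{VD}:
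\[
D(a,b)=\int_{a_0}^a\int_{b_0}^b\psi,\qquad0\le\psi:=\tfrac14f(u)\1_{\{u<\eta\}}\le\tfrac\lambda4u^{-3}.
\]
In particular, $u(a_0,b_0)=V(a_0,b_0)\in[1.24\,\ell,1.26\,\ell]$, which is hypothesis (ii) of Proposition \ref{det}. Hypothesis (iii), with $\kappa=\lambda/4$, is the first inequality in \eqref{theta}.

Thus $u$ has a zero in $R$ on the event $\Omega_0$. All points of $R$ have times at most $t_0+3r<T$. Since $\Q$ is equivalent to $\P$, this contradicts the assumption that $\tau>T$ almost surely.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
The numbers $\lambda_-$ and $\lambda_+$ are both equal to $0$, to $\lambda$, or to $\infty$, according as $\alpha<3$, $\alpha=3$, or $\alpha>3$.
\begin{itemize}
\item[(a)] If $\alpha\le3$, Theorem \ref{t1}(b) applies for large $T$. If $\alpha>3$, Theorem \ref{t1}(a) applies for all $T$.
\item[(b)] Here Theorem \ref{t1}(b) applies for every $T>0$.
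\item[(c)] The two bounds follow from the two parts of the theorem, since $C\ge1$.\qedhere
\end{itemize}
\end{proof}

\begin{rem}\label{line}
Consider \eqref{eq} on the real line, with $f(z)=\lambda z^{-3}$ and constant initial data. In each cone $\Gamma(T,x)$, the solution is defined until it reaches zero there. Let $A(T,x)$ be the event that it does so. These events increase with $T$. Define the lifetime as the infimum of those $T$ for which $A(T,x)$ occurs for some rational $x$, and put $t^\dagger:=\inf\{T:\P(A(T,0))>0\}$.

For $T<t^\dagger$, all the events $A(T,x)$ are null. For rational $T>t^\dagger$, the events $A(T,2Tj)$, $j\in\Z$, are independent and have the same positive probability. Hence the lifetime equals $t^\dagger$ almost surely.

If $J>2T$, these cones embed in $\R_+\times S$. There $A(T,x)$ implies $\tau\le T$, while for $T'<T$ finitely many such cones cover $[0,T']\times S$. Since the bounds in Corollary \ref{c1}(c) do not depend on $J$, they also hold for $t^\dagger$.
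\end{rem}

\appendix
\section{Appendix}

\subsection{Removing the noise from a strip}

A strip that winds around the circle meets its own future light cone. For this reason $N_{\hat g(v)}$ need not be a martingale in the variable $a$. The following lemma identifies a leading part that is one.

\begin{lem}\label{freeze}
Let $W$ be a white noise, let $\hat g$ be Lipschitz with values in $[c_g,C_g]$, and let $v$ solve \eqref{v}. For $r\le J$, let $B$ be the projection of $\Sigma([a_0,a_0+r])\cap\{s\le t_0\}$ on $\R_+\times S$, and let $\tilde v$ solve
\[
\tilde v=w+\tfrac12\gamma t^2+N_{\hat g(\tilde v)\1_{B^c}}\qquad\text{on }[0,t_0]\times S.
\]
\begin{itemize}
\item[\textnormal{(a)}] As $r\to0$, $\sup|v-\tilde v|\to0$ in probability, uniformly in $a_0$.
\item[\textnormal{(b)}] For $a\in[a_0,a_0+r]$, let
\[
X(a):=\frac12\int_{\Sigma([a_0,a])\cap\{s\le t_0\}}\hat g(\tilde v)\,W(ds,dy).
\]
Then $X(a)=\beta(A(a))$, where $\beta$ is a standard Brownian motion, possibly on an enlarged probability space, $A(a_0)=0$, and $c_g^2t_0/4\le A'\le C_g^2t_0/4$.
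\end{itemize}
\end{lem}

\begin{proof}
(a) We have
\[
v-\tilde v=N_{\hat g(v)\1_B}+N_{(\hat g(v)-\hat g(\tilde v))\1_{B^c}}.
\]
The periodized wave kernel is bounded on $[0,t_0]$, and $B$ has area $t_0r$. Hence $m(t):=\sup_x\E[(v-\tilde v)^2(t,x)]$ satisfies
\[
m(t)\le cr+c\int_0^tm(s)\,ds,
\]
where $c$ does not depend on $r$ or $a_0$. By Gronwall's lemma, $m(t)=O(r)$ uniformly on $[0,t_0]$. By \eqref{holder}, the $C^{1/4}$ norm of $v-\tilde v$ is bounded in $L^1$, uniformly in $r$ and $a_0$. Comparing $v-\tilde v$ with its values on a fixed fine grid gives the assertion.

(b) Let $\mathscr G$ be the $\sigma$-field generated by the noise outside $B$. Picard iteration shows that $\tilde v$ is $\mathscr G$-measurable. Since $\tilde v$ is also continuous and adapted, $X(a)$ is an $L^2$ limit of Riemann sums. Their coefficients are $\mathscr G$-measurable, and their noise increments are independent of $\mathscr G$. Given $\mathscr G$, the process $X$ is therefore centered Gaussian with independent increments and variance
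\[
A(a)=\frac14\int_{a_0}^a\int_0^{t_0}\hat g\big(\tilde v(s,a'-s)\big)^2\,ds\,da'.
\]
The bounds on $A'$ follow. Finally, take $\beta:=X\circ A^{-1}$, continued after time $A(a_0+r)$ by an independent Brownian motion.
\end{proof}

\end{document}
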